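\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
\DeclareMathOperator{\gain}{gain}

\title{Long Berge cycles in hypergraphs of given connectivity\\ and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dirac, a $2$-connected graph with minimum degree $d$ is hamiltonian or has a cycle of length at least $2d$. Higher connectivity does not improve the factor $2$. Kostochka, Luo and McCourt extended Dirac's bound to Berge cycles in hypergraphs of large uniformity and asked what happens in the $3$-connected case. We show that for these hypergraphs the factor $2$ can be replaced by the connectivity. If $t\geq 3$ and $r$ is large in terms of $t$, then every $t$-connected $r$-uniform hypergraph with $n$ vertices, $m$ edges and minimum degree $d<r$ has a Berge cycle of length at least $\min\{td,\,r+d-1,\,n,\,m\}$. The bound is exact when repeated edges are allowed. For simple hypergraphs it determines the degree threshold to within $1$. We also prove a sharp version for non-uniform hypergraphs and a hypergraph analog of the Fouquet--Jolivet bound.
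\end{abstract}

\section{Introduction and Results}
\subsection{Known results for graphs}

The {\em circumference} $c(G)$ of a graph $G$ is the maximum length of a cycle in $G$. The basic lower bound in terms of the minimum degree $\delta(G)$ dates from 1952.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
Every $n$-vertex $2$-connected graph $G$ satisfies $c(G)\geq\min\{2\delta(G),n\}$.
\end{thm}

The graphs $K_{d,n-d}$ show that no assumption on connectivity improves the factor $2$. Jung conjectured that a $t$-connected graph with minimum degree $d$ has circumference at least $t(d-t+2)$, provided that some longest cycle misses a path on $t-1$ vertices. This was proved by Ma, Ning and Zhao~\cite{MNZ} for $d\geq 6t$ and by Hu and Liu~\cite{HL} in general. For bipartite graphs, Theorem~\ref{dirac} has the following counterpart.

\begin{thm}[Jackson~\cite{J}]\label{jackson}
Let $G$ be a $2$-connected bipartite graph with parts $A$ and $B$, where $|A|\geq|B|$. If the degrees are at least $a$ in $A$ and at least $b$ in $B$, then $c(G)\geq 2\min\{|B|,a+b-1,2a-2\}$.
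\end{thm}

The connectivity does appear as a factor when the independence number is used instead of the degrees. The next bound was conjectured by Fouquet and Jolivet, and its proof builds on work of Kouider~\cite{K}.

\begin{thm}[O, West and Wu~\cite{OWW}]\label{oww}
If an $n$-vertex $t$-connected graph has independence number $\alpha\geq t\geq2$ and circumference $c$, then $n\leq c+(\alpha-t)(c/t-1)$.
\end{thm}

\subsection{Definitions and known results for hypergraphs}

A {\em multihypergraph} $H$ consists of a finite vertex set $V(H)$ and a finite multiset $E(H)$ of subsets of $V(H)$, called edges. It is an {\em $r$-multigraph} if all edges have size $r$, and an {\em $r$-graph} if in addition no edge is repeated. Throughout, $n=|V(H)|$, $m=|E(H)|$, and $\delta(H)$ is the least number of edges containing a vertex.

The {\em incidence graph} $I_H$ is the bipartite graph with parts $V(H)$ and $E(H)$ in which each edge of $H$ is adjacent to its elements. A {\em Berge cycle of length $c$} in $H$ is a cycle of length $2c$ in $I_H$, and $c(H)$ is the maximum length of a Berge cycle in $H$. As in~\cite{KLM1,KLM2}, $H$ is {\em $t$-connected} if $I_H$ is.

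Kostochka, Luo and McCourt found degree conditions for long Berge cycles in $2$-connected $r$-graphs.

\begin{thm}[\cite{KLM1,KLM2}]\label{klm}
Let $n>r\geq3$ and $n\geq k\geq3$, and let $H$ be a $2$-connected $r$-graph. If either (a) $k\geq r+2$ and $\delta(H)\geq\binom{k-1}{r-1}+1$, or (b) $k\leq r+1$ and $\delta(H)\geq k$, then $c(H)\geq\min\{2k,n,m\}$.
\end{thm}

Part (a) has highly connected extremal examples. In the range of part (b), they asked in~\cite{KLM2} which minimum degree is needed if $H$ is $3$-connected. They also asked what happens if the edges are only required to have size at least $r$.

Higher connectivity has so far been exploited for spanning cycles. Gao~\cite{G} proved that for $t\geq 3$, a $t$-connected multihypergraph with $\delta(H)\geq n$ and $m<(t+1)\delta(H)-t^2$ has $c(H)=n$. The case $t=3$ is due to Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ}.

\subsection{Main results and plan of the paper}

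Our main result covers every connectivity $t\geq 3$ and puts no restriction on $n$ or $m$.

\begin{thm}\label{main}
Let $3\leq t\leq d<r$, and suppose that $d\geq20t^3$ or $r\geq2t^2d^2$. If $H$ is a $t$-connected $r$-multigraph with $\delta(H)\geq d$, then
\[c(H)\geq\min\{td,\ r+d-1,\ n,\ m\}.\]
In particular, if $r\geq800t^8$, then this holds for all $d$ with $t\leq d<r$.
\end{thm}

The following constructions show that neither $td$ nor $r+d-1$ can be increased. In each of them $3\leq t\leq d<r$, $\delta(H)=d$ and $c(H)<\min\{n,m\}$.

\begin{construction}\label{con1}
Let $S,V_1,\ldots,V_q$ be disjoint sets.

(a) Let $|S|=t$ and $|V_i|=r-t$, and let $q$ be large. Take $d$ copies of each edge $S\cup V_i$. Every edge contains $S$, so $H$ is $t$-connected. A cycle of $I_H$ meets at most $t$ components of $I_H-S$, so $c(H)\leq td$.

(b) For $r\geq d+t$, let $|S|=t$, $|V_i|=r-t+1$ and $q=t+1$. For each $i$, take the edges $(S\cup V_i)-z$ for $d+1$ vertices $z\in V_i$. As in (a), this $r$-graph is $t$-connected and has $c(H)\leq t(d+1)$.

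(c) For $r\geq(t+1)d$, let $|S|=t-1$, $|V_i|=r-t+2$ and $q=t+1$. For each $i$, take the edges $(S\cup V_i)-z$ for $d$ vertices $z\in V_i$. Add one $r$-edge $g$ containing all these $(t+1)d$ vertices $z$. Now $g$ replaces the missing vertex of $S$, and we get a $t$-connected $r$-graph with $c(H)\leq td+1$.
\end{construction}

\begin{construction}\label{con2}
Let $S$ and $U$ be disjoint sets with $|S|\in\{r,r+1\}$ and $|U|=r-1$. If $|S|=r$, take $r+1$ copies of $S$ as edges; otherwise take all $r$-subsets of $S$. Add the edges $U+x$ for $d$ vertices $x\in S$. Then $I_H$ consists of two $d$-connected graphs joined by a matching of size $d$, so it is $d$-connected. A cycle meeting $S$ uses at most $d-1$ vertices of $U$. Hence $c(H)\leq r+d-1$ in the first case, and in the second case $H$ is an $r$-graph with $c(H)\leq r+d$.
\end{construction}

Let $f_t(k,r)$ be the least $d\geq t$ such that every $t$-connected $r$-graph $H$ with $\delta(H)\geq d$ has $c(H)\geq\min\{2k,n,m\}$. The question in~\cite{KLM2} concerns $f_3(k,r)$.

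\begin{cor}\label{threshold}
Let $t\geq3$ and $k<r$, and suppose that $k\geq10t^4$ or $r\geq800t^8$. Put
\[F=\max\{t,\ \lceil2k/t\rceil,\ 2k-r+1\}.\]
Then $F-1\leq f_t(k,r)\leq F$. If $r\geq3k$ and $2k\not\equiv1\pmod t$, then $f_t(k,r)=F$. The corresponding threshold for $r$-multigraphs always equals $F$.
\end{cor}

The upper bounds follow from Theorem~\ref{main} with $d=F$. For the three lower bounds use, respectively, Constructions~\ref{con1}(b) and~\ref{con2} with $d=F-2$, Construction~\ref{con1}(c) with $d=F-1$, and Constructions~\ref{con1}(a) and~\ref{con2} with $d=F-1$. (If this $d$ is less than $t$, there is nothing to prove.) Thus $f_3(k,r)$ is about $2k/3$ for $k\leq3r/4$ and about $2k-r$ for larger $k$. For the two remaining values $k\in\{r,r+1\}$, higher connectivity does not improve Theorem~\ref{klm}(b), by Construction~\ref{con2} with $d=r-1$ and by the example $H_2$ in~\cite{KLM2}.

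If the edge sizes vary moderately, then the exact bound is slightly smaller.

\begin{thm}\label{nonuniform}
Let $t\geq3$ and $20t^3\leq d<r$. If $H$ is a $t$-connected multihypergraph with $\delta(H)\geq d$ and all edge sizes between $r$ and $rd/(7t^2)$, then $c(H)\geq\min\{t(d-t+1),\ r+d-1,\ n,\ m\}$.
\end{thm}

\begin{construction}\label{con3}
For $2\leq s<d<r$, take $s+1$ disjoint $r$-sets, each with multiplicity $d-s$, and $s$ copies of their union. Then $H$ is $s$-connected, $\delta(H)=d$ and $c(H)\leq s(d-s+1)<\min\{n,m\}$.
\end{construction}

The case $s=t$ shows that Theorem~\ref{nonuniform} is sharp. For $s=d-1$, the edges have sizes $r$ and $rd$, and $c(H)\leq2d-2$. So if the edge sizes are bounded only from below, then even $(d-1)$-connectivity adds nothing to Theorem~\ref{jackson}.

For small $d$, we deduce Theorem~\ref{main} from an analog of Theorem~\ref{oww} that has no condition on the degrees.

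\begin{thm}\label{turan}
Let $t\geq2$, and let $H$ be a $t$-connected multihypergraph whose edges have size at least $r$. If $c=c(H)$ satisfies $c<m$ and $3c<r$, then
\[m\leq c+\left(\left\lfloor\frac n{r-3c}\right\rfloor-t\right)\left\lfloor\frac ct\right\rfloor.\]
\end{thm}

Construction~\ref{con1}(a) shows that this is asymptotically sharp when $t$ divides $c$ and $r/c\to\infty$.

In Section~\ref{setup} we reduce Theorems~\ref{main}, \ref{nonuniform} and~\ref{turan} to four lemmas. Section~\ref{simple} collects facts about paths and about the components left by a longest cycle. Each of the next four sections proves one of the lemmas.

\section{Notation and main lemmas}\label{setup}

From now on we work in the $t$-connected graph $G=I_H$. We call its vertices {\em nodes}. The nodes in $V(H)$ are {\em points}, and those in $E(H)$ are {\em lines}. The {\em weight} $w(F)$ of a subgraph or set of nodes $F$ is the number of lines in it, and $N_F(a)$ is the set of neighbors of $a$ in $F$. Let $c=c(H)$. A longest cycle of $G$ has $c$ lines and $c$ points. Since $G$ is bipartite with minimum degree at least $t$, we have $c\geq t$.

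Every cycle $C$ is given an orientation, and $a^+$ and $a^-$ are the successor and predecessor of $a$ on $C$. The arc $C(a,b)$ consists of the nodes met strictly between $a$ and $b$ when going forward from $a$, and $C(a,b]$ also includes $b$.

An {\bf ear} of $C$ is a path that has its two distinct ends, and no other nodes, on $C$. It may be a single edge. Its {\bf gain} is the weight of its interior. If $K$ is a subgraph disjoint from $C$, then a {\bf link} from $K$ to $C$ is a path with only its first node in $K$ and only its last node on $C$. We call the last node its {\em foot}. If $K$ and $C$ have at least $t$ nodes each, then Menger's Theorem gives $t$ disjoint links.

In the setting of Theorem~\ref{turan}, a {\bf star} is a line together with $r-3c$ of its neighbors. For a set $X$ of nodes, let $\varphi(X)$ be the maximum number of disjoint stars in $G[X]$. Theorem~\ref{turan} is immediate from the first two lemmas.

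\begin{lemma}\label{L1}
Under the conditions of Theorem~\ref{turan}, some cycle $C_0$ with at least $t$ nodes satisfies $\varphi(G-C_0)\leq\lfloor n/(r-3c)\rfloor-t$.
\end{lemma}

\begin{lemma}\label{L2}
Under the conditions of Theorem~\ref{turan}, every cycle $C_0$ with at least $t$ nodes satisfies $m\leq c+\varphi(G-C_0)\lfloor c/t\rfloor$.
\end{lemma}

Their proofs follow the scheme of Kouider~\cite{K} and of O, West and Wu~\cite{OWW}, with disjoint stars in place of independent vertices.

The other two lemmas concern large $d$. They assume that
\begin{equation}\label{hyp}
\begin{gathered}
t\geq3,\qquad 20t^3\leq d<r,\qquad c<\min\{td,\ r+d-1,\ n,\ m\},\\
\text{all points have degree at least $d$, and all lines have degree between $r$ and $rd/(7t^2)$.}
\end{gathered}
\end{equation}
Let $C$ be a longest cycle. A component of $G-C$ with at least two nodes is {\bf dense} if it has a subgraph with minimum degree greater than $d/10$, and {\bf sparse} otherwise. A point outside $C$ is {\bf low} if it has at most $d/10$ neighbors outside $C$. So a low point has at least $0.9d$ neighbors on $C$.

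\begin{lemma}\label{L3}
If~\eqref{hyp} holds and $C$ is a longest cycle, then $G-C$ has a dense component, and $c\geq t(d-t+1)$.
\end{lemma}

\begin{lemma}\label{L4}
If~\eqref{hyp} holds, all lines have degree exactly $r$, and $C$ is a longest cycle, then $G-C$ has no dense component.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{nonuniform}]
A counterexample to Theorem~\ref{nonuniform} satisfies~\eqref{hyp} and contradicts Lemma~\ref{L3}. A counterexample to Theorem~\ref{main} with $d\geq20t^3$ also satisfies~\eqref{hyp}, and then Lemmas~\ref{L3} and~\ref{L4} contradict each other.

Finally, suppose that $H$ is a counterexample to Theorem~\ref{main} with $r\geq2t^2d^2$. Then $c<\min\{td,m\}$ and $3c<r$. Let $N=\lfloor n/(r-3c)\rfloor$. Theorem~\ref{turan} gives $N\geq t+1$ and
\[m\leq td-1+(N-t)(d-1)=N(d-1)+t-1.\]
Counting incidences gives $m\geq dn/r\geq dN(1-3c/r)$. Therefore
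\[t-1\geq N\Big(1-\frac{3cd}r\Big)>(t+1)\Big(1-\frac3{2t}\Big)\geq t-1,\]
a contradiction.
\end{proof}

\section{Basic properties of ears and components}\label{simple}

We begin with two standard ways of rerouting a cycle.

\begin{claim}\label{ears}
Let $Q$ be an ear of a cycle $C$ from $a$ to $a'$ with nonempty interior.

(a) The ear $Q$ and the nodes of $C$ outside $C(a,a')$ form a cycle. So if $C$ is longest, then $w(C(a,a'))\geq\gain(Q)$.

(b) Let $Q'$ be an ear from $b\in C(a,a']$ to $b'\in C(a',a]$ whose interior is disjoint from $Q$. Then $Q$, $Q'$ and the nodes of $C$ outside $C(a,b)\cup C(a',b')$ form a cycle. So if $C$ is longest, then
\[w(C(a,b))+w(C(a',b'))\geq\gain(Q)+\gain(Q').\]
\end{claim}

\begin{proof}
Part (a) is clear. For (b), follow $Q$ from $a$ to $a'$, then $C$ backward to $b$, then $Q'$ to $b'$, and then $C$ forward to $a$.
\end{proof}

The next proof uses a smallest component, as in the Path Lemma of~\cite{OWW}.

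\begin{claim}\label{closed}
Let $K$ be a $2$-connected subgraph of $G$, and let $a,a',b$ be nodes of $K$ with $a\neq a'$.

(a) There are an $a,a'$-path $P$ in $K$ and a line $f\neq b$ on $P$ such that every $v\in N_K(f)-V(P)$ satisfies $v\neq b$ and $N_K(v)\subseteq V(P)$.

(b) If, apart from $b$, all points have degree at least $\ell$ in $K$ and all lines have degree at least $\ell+1$ in $K$, then $w(P)\geq\ell$.
\end{claim}

\begin{proof}
Consider the pairs $(P,F)$ in which $P$ is an $a,a'$-path in $K$ and $F$ is a component of $K-P$ that contains a line and does not contain $b$. Suppose that there is no such pair. Since $K$ is $2$-connected, some $a,a'$-path passes through $b$. This path contains all lines of $K$, and any line $f\neq b$ satisfies (a).

Otherwise choose a pair $(P_0,F)$ with $F$ smallest. The component $F$ has at least two neighbors on $P_0$. Take two that are consecutive along $P_0$, and replace the part of $P_0$ between them by a path with nonempty interior in $F$. The new path $P$ contains all neighbors of $F$ outside $F$. So each component of $F-P$ is a component of $K-P$ smaller than $F$, and hence has no line. Thus all lines of $F$ lie on $P$, and any of them can serve as $f$.

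For (b), either $P$ contains all of the at least $\ell+1$ neighbors of $f$, or it contains all neighbors of a point other than $b$. In both cases it has at least $\ell$ lines.
\end{proof}

An {\em end-block} of a graph is a block containing at most one cut node. When Claim~\ref{closed} is applied to an end-block, $b$ is this cut node if it exists, and is arbitrary otherwise.

In the rest of this section, assume~\eqref{hyp} and let $C$ be any longest cycle. We treat dense and sparse components separately; a similar split is made for graphs in~\cite{MNZ}.

\begin{claim}\label{dense}
Let $W$ be a dense component of $G-C$. Then $W$ has a subgraph $K$ with at least $t$ nodes in which every two nodes are joined by a path of weight at least $d-t$. Moreover, $c\geq t(d-t+1)$.
\end{claim}

\begin{proof}
Take a subgraph of $W$ whose minimum degree $\delta$ is as large as possible, and let $K_0$ be one of its end-blocks. Then $\delta>d/10>11t$, and $K_0$ is $2$-connected with more than $\delta$ nodes. By Claim~\ref{closed}(b), every two nodes of $K_0$ are joined in $K_0$ by a path of weight at least $\delta-1$. Let $s\geq t$ be the maximum number of disjoint links from $K_0$ to $C$. Applying Claim~\ref{ears}(a) to consecutive feet, we get
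\begin{equation}\label{links}
s(\delta-1)\leq c<td.
\end{equation}
Since $\delta-1\geq d/11$, this gives $s<11t$.

By Menger's Theorem, some set $S$ of $s$ nodes meets all paths from $K_0$ to $C$. As $K_0$ has more than $s$ nodes, some component $F$ of $G-S$ meets $K_0$. This $F$ is disjoint from $C$, so $F\subseteq W$. Its minimum degree is at least $d-s$, so $\delta\geq d-s$. Hence $\delta-1\geq d-11t\geq td/(t+1)$, and~\eqref{links} yields $s=t$ and $c\geq t(d-t-1)$. In particular, $r\geq c-d+2>d+t$.

Let $h=w(S)\leq t$, and let $K$ be an end-block of $F$. In $F$, points have degree at least $d-h$ and lines have degree at least $r-t>d$. So $K$ is $2$-connected with more than $t$ nodes, and by Claim~\ref{closed}(b) every two of its nodes are joined in $K$ by a path of weight at least $d-h\geq d-t$.

Take $t$ disjoint links from $K$ to $C$. Each meets $S$, so every node of $S$ is a foot or an interior node of one of them. Apply Claim~\ref{ears}(a) to consecutive feet again. Each line of $S$ either lies on $C$ outside the $t$ arcs or adds to the gain of an ear. Thus $c\geq t(d-h)+h\geq t(d-t+1)$.
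\end{proof}

For sparse components we need P\'osa's rotation lemma~\cite{P} in the following form. If $f$ is a vertex of a connected graph with at least two vertices, then there is a nonempty set $Z$, consisting of last vertices of longest paths starting at $f$, that has fewer than $2|Z|$ neighbors outside $Z$.

\begin{claim}\label{sparse}
Every sparse component $W$ of $G-C$ contains a line adjacent to at least $r-c+1.7d$ low points. This number is at least $0.7d+2$.
\end{claim}

\begin{proof}
The second statement holds because $c\leq r+d-2$. Deleting the low points from $W$ leaves a nonempty graph in which every point has degree greater than $d/10$. Since $W$ is sparse,
\begin{equation}\label{fewhigh}
\mbox{\em some line of $W$ has at most $d/10$ neighbors in $W$ that are not low.}
\end{equation}

{\bf Case 1:} $W$ has two low points $v$ and $v'$. Let $f$ be a line as in~\eqref{fewhigh}, and let $g\in N_C(v)$ and $g'\in N_C(v')$. By Claim~\ref{ears}(a), $f$ is adjacent to neither $g^+$ nor $(g')^-$. Every $v,v'$-path in $W$ contains a line, so the same claim gives $g^+\neq(g')^-$. Hence $f$ has at most $c-1.8d$ neighbors on $C$, and so it has at least $r-c+1.7d$ low neighbors.

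\medskip
{\bf Case 2:} $W$ has at most one low point. We show that this is impossible. Choose a line $f$ of $W$ for which $s=|N_W(f)|$ is smallest. By~\eqref{fewhigh}, $s\leq d/10+1$. Let $A=N_C(f)$, so that $|A|\geq r-s\geq2$.

Apply P\'osa's lemma to $W$ and $f$. The set $Z$ is independent, since $W$ is bipartite. If all nodes of $Z$ had degree at least $d$ in $W$, then $Z\cup N_W(Z)$ would span at least $d|Z|$ edges on fewer than $3|Z|$ nodes. It would then contain a subgraph with minimum degree at least $d/3$, although $W$ is sparse. So some longest path $P$ in $W$ starting at $f$ ends at a node $z$ that has a neighbor on $C$. Let $q=w(P)$, and note that $N_W(z)\subseteq V(P)$.

{\bf Case 2.1:} $z$ is a point. List its neighbors on $C$ as $g_1,\ldots,g_h$, in the order in which they are met starting from some point of $A$. Then $h\geq\max\{1,d-q\}$. Each $g_i$ is joined to each point of $A$ by an ear of gain $q$. So $A$ contains none of the $q$ points preceding $g_i$ and none of the $q$ points following $g_i$. Consequently the $q$ points preceding $g_1$, the points $g_1^+,\ldots,g_{h-1}^+$, and the $q$ points following $g_h$ are distinct and lie outside $A$. Thus
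\[r+d-2\geq c\geq(r-s)+(d-q-1)+2q,\]
which gives $q\leq s-1\leq d/10$.

The last line of $P$ has at least $s\geq q+1$ neighbors in $W$, while $P-z$ has only $q-1$ points. So $P-z$ can be completed to a longest path from $f$ by at least two different points. Each of them has at most $q$ neighbors in $W$ and is therefore low. This contradicts the case.

{\bf Case 2.2:} $z$ is a line. Then $P$ has $q-1$ points, so $1\leq s\leq|N_W(z)|\leq q-1$. The set $B=N_C(z)$ is nonempty, and $|B|\geq r-q+1$. The points of $A\cup B$ cut $C$ into arcs, each of weight at least $1$. Call such an arc {\em long} if one of its two bounding points is in $A$ and the other is in $B$. By Claim~\ref{ears}(a), long arcs have weight at least $q$.

Let $j$ be the number of long arcs. The arc following a point of $A\cap B$ is long, so $j\geq|A\cap B|$. There are distinct points $x\in A$ and $y\in B$, and each of the two $x,y$-paths in $C$ contains a long arc, so $j\geq2$. Therefore
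\[c\geq|A\cup B|+(q-1)j\geq|A|+|B|+2(q-2)\geq2r-3+q-s\geq2r-2\geq r+d-1,\]
contrary to~\eqref{hyp}.
\end{proof}

\section{Proof of Lemma~\ref{L1}: some cycle leaves few stars}

The function $\varphi$ is monotone, and $\varphi(X)$ is the sum of its values on the components of $G[X]$. Every cycle misses a line, since $c<m$. Such a line has at least $r-c$ neighbors outside the cycle, so its component contains a star.

Choose a cycle $C$ with at least $t$ nodes and a component $W$ of $G-C$ containing a line so that, with $X=V(G)-V(C)$,
\begin{enumerate}
\item[(R1)] $\varphi(X)$ is as small as possible, and
\item[(R2)] subject to (R1), $W$ is as small as possible.
\end{enumerate}
Let $u_1,\ldots,u_s$ be the neighbors of $W$ on $C$ in cyclic order, with indices modulo $s$. Since $G$ is $t$-connected, $s\geq t$.

\begin{claim}\label{loss}
If a cycle $C'$ meets $W$ and contains $u_1,\ldots,u_s$, then $Z=V(C)-V(C')$ satisfies $\varphi(X\cup Z)>\varphi(X)$.
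\end{claim}

\begin{proof}
Suppose that $\varphi(X\cup Z)=\varphi(X)$. As $W$ is a component of $G[X\cup Z]$,
\[\varphi(G-C')\leq\varphi(X)-\varphi(W)+\varphi(W-C').\]
By (R1), $\varphi(G-C')=\varphi(X)$ and $\varphi(W-C')=\varphi(W)\geq1$. So some component of $W-C'$ contains a line. It is a component of $G-C'$ smaller than $W$, contrary to (R2).
\end{proof}

If no ear joins two of the disjoint sets $Z_1,\ldots,Z_j\subseteq V(C)$, then additivity over components gives
\begin{equation}\label{add}
\varphi(X\cup Z_1\cup\dots\cup Z_j)-\varphi(X)=\sum_{i=1}^j\big(\varphi(X\cup Z_i)-\varphi(X)\big).
\end{equation}

Replacing $C(u_i,u_{i+1})$ by an ear through $W$ and applying Claim~\ref{loss}, we see that adding this arc to $X$ increases $\varphi$. Let $U_i$ be the shortest initial segment of the arc with $\varphi(X\cup U_i)>\varphi(X)$.

Suppose that an ear $Q'$ joins $a\in U_i$ to $b\in U_j$, where $i\neq j$. Choose it so that $Z_i=C(u_i,a)$ and $Z_j=C(u_j,b)$ have the smallest total size. Then no ear joins $Z_i$ to $Z_j$. These sets are proper initial segments of $U_i$ and $U_j$, so~\eqref{add} gives $\varphi(X\cup Z_i\cup Z_j)=\varphi(X)$. The ear $Q'$ avoids $W$, because $a$ has no neighbor in $W$. By Claim~\ref{ears}(b), $Q'$ and an ear from $u_i$ to $u_j$ through $W$ yield a cycle $C'$ with $V(C)-V(C')=Z_i\cup Z_j$. This contradicts Claim~\ref{loss}.

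So~\eqref{add} applies to $U_1,\ldots,U_s$, and it gives $\varphi(X)+t\leq\varphi(V(G))\leq\lfloor n/(r-3c)\rfloor$. Thus we may take $C_0=C$. \qed

\section{Proof of Lemma~\ref{L2}: each star accounts for few lines}

We construct stars one at a time. After $j$ steps we will have a cycle $C$ with at least $t$ nodes and a set $D$ of lines, containing all lines of $C_0$ and of $C$, such that
\begin{enumerate}
\item[(i)] $|D|\leq w(C)+j\lfloor c/t\rfloor$, and
\item[(ii)] $G-C_0$ contains $j$ disjoint stars whose points have all their neighbors in $D$.
\end{enumerate}
For $j=0$, let $C=C_0$ and let $D$ be its set of lines. Each step enlarges $D$. When $D$ contains all lines, (i) and (ii) give the lemma.

Suppose that some line is not in $D$. Let $J$ be the subgraph induced by the lines outside $D$ and by those points outside $C$ that have at least two neighbors outside $D$. Let $K$ be an end-block of $J$. Points have degree at least $2$ in $J$, so $K$ contains a line that is not a cut node of $J$, even if $K$ is a single node or a single edge.

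\medskip
{\bf Case 1:} $K$ has at most $t$ nodes. Let $f$ be such a line, and put $C'=C$ and $D'=D+f$. Since $t\leq c$, the line $f$ has at least $r-3c$ neighbors outside $C_0\cup C\cup K$. They are not in $J$, so all their neighbors lie in $D'$. Also $|D'|-w(C')=|D|-w(C)+1$, and $1\leq\lfloor c/t\rfloor$.

\medskip
{\bf Case 2:} $K$ has more than $t$ nodes. Then $K$ is $2$-connected, and there are $t$ disjoint links from $K$ to $C$. Some arc $U$ between consecutive feet has weight at most $\lfloor c/t\rfloor$. Apply Claim~\ref{closed}(a) to the first nodes of the two corresponding links, obtaining $P$ and $f$. Let $C'$ be the cycle obtained from $C$ by replacing $U$ with these two links and $P$. It contains all $t$ feet. Let $D'$ consist of $D$ and the lines of $C'$. The number of lines of $C'$ outside $C$ is $w(C')-w(C)+w(U)$, so
\[|D'|-w(C')\leq|D|-w(C)+\lfloor c/t\rfloor.\]
The line $f$ has at least $r-3c$ neighbors outside $C_0\cup C\cup C'$. Let $v$ be one of them. If $v\notin J$, then $f$ is its only neighbor outside $D$. If $v\in J$, then $v\in K$ and $N_J(v)=N_K(v)\subseteq V(P)$ by Claim~\ref{closed}(a). Either way, all neighbors of $v$ lie in $D'$.

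\medskip
In both cases we have found a star in $G-C_0$, with its line $f$ in $D'-D$, whose points have all their neighbors in $D'$. Its points are adjacent to $f\notin D$, so by (ii) it is disjoint from the earlier stars. Hence $C'$ and $D'$ satisfy (i) and (ii) with $j+1$ in place of $j$. \qed

\section{Proof of Lemma~\ref{L3}: some component is dense}

By Claim~\ref{dense}, it suffices to find a dense component. Suppose that $G-C$ has none. We will find more edges from low points to $C$ than the degrees of the lines of $C$ allow.

Since $c<\min\{n,m\}$, some line $f$ and some point $v$ lie outside $C$. If both are isolated in $G-C$, then by Claim~\ref{ears}(b) at most one $x\in N_C(f)$ has $x^+\in N_C(v)$. This gives $c\geq r+d-1$, contrary to~\eqref{hyp}. So $G-C$ has a sparse component $W$.

Let $h=\lceil0.7d\rceil$. By Claim~\ref{sparse}, some line of $W$ has distinct low neighbors $v_1,\ldots,v_h$. Greedily choose distinct lines $g_i\in N_C(v_i)$, and number them in cyclic order, with indices modulo $h$. Every two of the $g_i$ are joined by an ear through $W$ of gain $1$. So each arc $U_i=C(g_i,g_{i+1})$ contains a line. Let $x_i=g_i^+$ and $e_i=x_i^+$ be the first point and the first line of $U_i$.

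By Claim~\ref{ears}(a), $x_i$ has no neighbor in $W$, and $e_i$ has no neighbor in $W-v_i$. By Claim~\ref{ears}(b),
\begin{equation}\label{indep}
\mbox{\em for $i\neq j$, no ear avoiding $W$ joins $\{x_i,e_i\}$ to $\{x_j,e_j\}$.}
\end{equation}

\begin{claim}\label{yi}
For each $i$ there is a path $P_i$, possibly trivial, from $x_i$ to a point $y_i$ such that $P_i-x_i$ avoids $C\cup W$ and $|N_C(y_i)|\geq0.9d$.
\end{claim}

\begin{proof}
We first show that no line is isolated in $G-C$. By~\eqref{indep}, such a line would be adjacent to at most one of the points $g_j^+$. By symmetry, it would be adjacent to at most one of the points $g_j^-$. These $2h$ points are distinct, so $c\geq r+2h-2\geq r+d-1$, contrary to~\eqref{hyp}.

If all neighbors of $x_i$ lie on $C$, let $y_i=x_i$. Otherwise $x_i$ is adjacent to a line in a component $W'\neq W$ of $G-C$. This component has at least two nodes, so it is sparse. By Claim~\ref{sparse} it contains a low point, which we take as $y_i$.
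\end{proof}

Put $p=r-c+1.5d$.

\begin{claim}\label{outside}
If $w(U_j)\leq3t$, then $e_j$ has at least $p$ neighbors outside $C\cup W$.
\end{claim}

\begin{proof}
Let $i=j+1$. The point $y_i$ has at least $0.9d-3t-1$ neighbors in $C(g_i,g_j]$. Let $g$ be one of them, and suppose that $g^-$ is adjacent to $e_j$. Start at $e_j$ and go forward along $C$ to $g_i$, along an ear of gain $1$ through $W$ to $g_j$, and backward along $C$ to $g$. Continue to $y_i$, along $P_i$ to $x_i$, forward along $C$ to $g^-$, and back to $e_j$. This cycle contains all lines of $C$ and a line of $W$, which is impossible. So $g^-$ is not adjacent to $e_j$.

By~\eqref{indep}, the $h-1$ points $x_l$ with $l\neq j$ are not adjacent to $e_j$ either. If $g^-=x_l$ for some $g$ as above, then $g=e_l$, and~\eqref{indep} forces $l=i$. So the two sets of non-neighbors share at most one point. In total, at least $1.6d-3t-3$ points of $C$ are not adjacent to $e_j$. As $e_j$ has at most one neighbor in $W$, it has at least $r-c+1.6d-3t-4\geq p$ neighbors outside $C\cup W$.
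\end{proof}

Since $c<td$, fewer than $d/3$ of the arcs $U_j$ have weight greater than $3t$. So Claim~\ref{outside} applies to at least $d/3$ indices $j$. For each of them, let $W_j$ be the union of the components of $G-C$, other than $W$, that contain a neighbor of $e_j$. By~\eqref{indep}, these sets are disjoint.

Each $W_j$ contains at least $p$ low points. If all its components are single points, this follows from Claim~\ref{outside}. Otherwise one of them is sparse, and it follows from Claim~\ref{sparse}. Hence at least $(d/3)\cdot p\cdot0.9d=0.3d^2p$ edges join low points to lines of $C$.

By~\eqref{hyp}, $p\geq d/2$, and so $r=p+c-1.5d<p+(t-1.5)d<2tp$. Thus the number of these edges exceeds $0.15\,d^2r/t$. But the degrees of the lines of $C$ add up to less than
\[td\cdot\frac{rd}{7t^2}=\frac{d^2r}{7t}<0.15\,\frac{d^2r}{t},\]
a contradiction. \qed

\section{Proof of Lemma~\ref{L4}: uniformity excludes dense components}

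Suppose that $G-C$ has a dense component $W$. Let $\ell=d-t$, and let $K\subseteq W$ be given by Claim~\ref{dense}. Fix $t$ disjoint links from $K$ to $C$. Let $u_1,\ldots,u_t$ be their feet in cyclic order, with indices modulo $t$, and let $v_i$ be the neighbor of $u_i$ on its link. Every two feet are joined by an ear through $W$ of gain at least $\ell$. So each arc $U_i=C(u_i,u_{i+1})$ has weight at least $\ell$.

Let $e_i$ be the first line of $U_i$, and let $I_i$ be the initial segment of $U_i$ that ends at its $\ell$th line. Let $T$ be the set of lines of $C$ lying in no $I_i$. By~\eqref{hyp},
\begin{equation}\label{sizes}
|T|=c-t\ell\leq t^2-1,\qquad w(U_i)\leq\ell+|T|<2\ell,\qquad r\geq c-d+2>(t-1)d-t^2.
\end{equation}
Each $I_i$ has $\ell-1$ or $\ell$ points. So fewer than $t^2+t$ points of $C$ lie in no $I_i$.

Let $Q'$ be an ear avoiding $W$ from $e_i$ to a node $z\in C(u_j,u_{j+1}]$, where $j\neq i$. Then Claim~\ref{ears}(b) gives
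\begin{equation}\label{cross}
w(C(u_j,z))\geq\ell+\gain(Q'),\qquad\mbox{\em and in particular }z\notin I_j.
\end{equation}

\begin{claim}\label{private}
If $v\neq v_i$ is a neighbor of $e_i$ outside $C$, then $N_G(v)\subseteq I_i\cup T$.
\end{claim}

\begin{proof}
Let $W'$ be the component of $G-C$ containing $v$. If $W'=W$, then a $v_i,v$-path in $W$ has at least two nodes, so it gives an ear from $u_i$ to $e_i$ of positive gain. As $w(C(u_i,e_i))=0$, this contradicts Claim~\ref{ears}(a). So $W'\neq W$, and by~\eqref{cross} all lines of $C$ adjacent to $W'$ lie in $I_i\cup T$. It remains to show that $W'=\{v\}$.

Suppose that $W'$ is sparse. By Claim~\ref{sparse}, it has two low points $y$ and $y'$. Each has at least $0.9d-t^2>0.8d$ neighbors among the $\ell<d$ lines of $I_i$. Hence there are two consecutive lines of $I_i$ such that the first is adjacent to $y$ and the second to $y'$. They are joined by an ear through $W'$ of positive gain, contrary to Claim~\ref{ears}(a).

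Suppose that $W'$ is dense. Take $K'\subseteq W'$ as in Claim~\ref{dense} and $t$ disjoint links from $K'$ to $C$. We may assume that $e_i$ is one of their feet. Indeed, otherwise follow a path from $e_i$ through $W'$ until it first meets $K'$ or a link. If it meets a link, reroute that link along the path; if not, use the path in place of any one link.

Every two of these feet are joined by an ear through $W'$ of gain at least $\ell$. Since $w(U_i)<2\ell$, at most two of them lie in $C(u_i,u_{i+1}]$. As $t\geq3$, some foot $z$ lies in $C(u_j,u_{j+1}]$ with $j\neq i$. Now~\eqref{cross} gives $w(U_j)\geq2\ell$, contrary to~\eqref{sizes}.
\end{proof}

Let $Y_i$ be the set of all neighbors $v$ of $e_i$, on or off $C$, with $N_G(v)\subseteq I_i\cup T$.

\begin{claim}\label{many}
$|Y_i|\geq r-3t^2$.
\end{claim}

\begin{proof}
By~\eqref{cross}, $e_i$ has no neighbor in $I_j$ for $j\neq i$. So it has fewer than $\ell+t^2+t$ neighbors on $C$, and by~\eqref{sizes} it has a neighbor $v\neq v_i$ outside $C$. By Claim~\ref{private}, $v$ is isolated in $G-C$ and is adjacent to at least $d-|T|$ lines of $I_i$. So it misses at most $t^2-t-1$ lines of $I_i$.

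Call a point $x\in I_i$ {\em replaceable} if $x^-$ and $x^+$ both lie in $I_i$ and are adjacent to $v$. At most $2(t^2-t-1)+1$ points of $I_i$ are not replaceable.

Let $x$ be a replaceable neighbor of $e_i$. Replacing $x$ by $v$ in $C$ gives another longest cycle $C'$, with the same lines in the same order. Since $v\notin W$, our fixed links are also links from $K$ to $C'$, with the same feet, and the component of $G-C'$ containing $K$ is dense. The set $T$ and the lines of each $I_j$ are unchanged. So Claim~\ref{private} applies to $C'$. The point $x$ lies outside $C'$ and differs from $v_i$, hence $x\in Y_i$.

Thus a neighbor of $e_i$ outside $Y_i$ is $v_i$, or a point of $C$ lying in no $I_j$, or a point of $I_i$ that is not replaceable. There are at most $1+(t^2+t)+(2t^2-2t-1)\leq3t^2$ such points.
\end{proof}

The sets $Y_1,\ldots,Y_t$ are disjoint, because a point of $Y_i$ is adjacent to $e_i$ and to no other $e_j$. Each of their points has at least $d-\ell=t$ neighbors in $T$. Every line has degree exactly $r$, so
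\[t^2(r-3t^2)\leq r|T|\leq r(t^2-1).\]
This gives $r\leq3t^4$, whereas~\eqref{sizes} gives $r>20t^3(t-1)-t^2>3t^4$. \qed

\section{Concluding remarks}

1. For each $t$, Theorem~\ref{main} leaves out finitely many pairs $(d,r)$. We do not know whether its bound holds for all $3\leq t\leq d<r$.

2. For $r$-graphs, Corollary~\ref{threshold} in general leaves two candidates for $f_t(k,r)$. Constructions~\ref{con1}(c) and~\ref{con2} suggest the following.

{\bf Question.} Let $d$ be large in terms of $t$, and let $r>d$. Does every $t$-connected $r$-graph $H$ with $\delta(H)\geq d$ satisfy $c(H)\geq\min\{td+1,\ r+d,\ n,\ m\}$?

3. For $r\geq2t^2d^2$, the proof of Theorem~\ref{main} uses only that the average degree is at least $d$. It would be interesting to find the smallest $r$ for which the average degree suffices, and the exact form of Theorem~\ref{turan}.

\end{document}
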